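\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathit{err}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{Decision Trees for Function Evaluation with Noisy Tests\\
Nearly Optimal Error at Logarithmic Worst and Expected Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In automatic diagnosis and Bayesian active learning, the class of an unknown object, one of $n$
candidates, has to be determined by adaptively chosen tests, each with its own cost. We allow the
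tests to be arbitrarily noisy and do not assume that they can be repeated. Suppose that some decision
tree has error probability $\eps$, expected cost $B$ and worst cost $W$. For every fixed $\delta>0$
we give a polynomial-time strategy that simultaneously has error probability at most $(1+\delta)\eps$,
expected cost $O(\log n+\log\log(1/\eps))\,B$ and worst cost $O(\log(n/\eps))\,W$. These ratios do
not depend on the noise, the prior, the costs, or the number of tests, outcomes and classes. Earlier
guarantees held for restricted kinds of noise and deteriorated with its strength.

For deterministic tests both ratios become $O(\log n)$ for every $\eps\ge 0$. This answers a question
of Cicalese, Laber and Saettler on fitting a labeled sample approximately. Unless $P=NP$, neither the
factor $\log n$ nor the slack $\delta$ can be removed from the general result.
\end{abstract}

\section{Introduction}

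We begin with two situations in which a good testing procedure has to accept some mistakes.

A physician wants to choose a therapy. Several diseases may call for the same therapy, and the
examinations that help to tell them apart differ in price and in reliability. An examination may be
conclusive for one disease and close to a coin toss for another. Repeating it is often useless, because
a misleading result comes from the patient and not from the instrument. No affordable procedure is
always right, so the physician looks for a cheap one that is right with a prescribed probability.

A learner wants a decision tree for a labeled sample whose features are expensive to compute. Here the
tests are deterministic, but a few mislabeled examples can make every tree that fits the whole sample
very costly. The learner would like to compete with the cheapest tree that fits, say, 99\% of the
sample, without knowing which 1\% to give up.

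For deterministic tests and no mistakes, Cicalese, Laber and Saettler \cite{CLS} solved this problem,
which they call the Discrete Function Evaluation Problem (DFEP). They build one tree that is an
$O(\log n)$ approximation for both the expected and the worst cost. They name noisy active learning
among their motivations, and they close by asking whether a logarithmic approximation is still possible
when the tree only has to reach a given level of fit. The following problem covers both situations.

\medskip\noindent
{\bf The Noisy DFEP.} An instance $I$ consists of a set $S$ of $n$ objects, a partition of $S$ into
classes $C_1,C_2,\dots$, a positive prior $p$ on $S$, and a set $T$ of tests. A test $t$ has a cost
$c(t)\in\mathbb N^+$ and, for each object $s$, a distribution $P_{t,s}$ on the outcomes
$\{1,\dots,\ell\}$. An unknown object $s^*$ is drawn from $p$, and then the outcomes
$X_t\sim P_{t,s^*}$ are drawn independently. Paying $c(t)$ reveals $X_t$. The task is to name the
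class of $s^*$.

Nothing is assumed about the distributions $P_{t,s}$. Each test has a single outcome, so the noise is
\emph{persistent}; independent repetitions, where available, are modeled by copies of a test. The
outcomes need not be independent given the class. The DFEP is the case of \emph{deterministic} tests,
in which every $P_{t,s}$ is a point mass. We write $|I|$ for the length of the binary encoding of $I$.

\medskip\noindent
{\bf Decision trees that may err.} A decision tree $D$ has a test at each internal node, one branch
for each outcome, and a class at each leaf. No test occurs twice on a path. We denote by $\err(D)$ the
probability that $D$ names a wrong class, by $\cost_E(D)$ the expected cost of the tests it performs,
and by $\cost_W(D)$ the largest cost of a root-to-leaf path. A triple $(\eps,B,W)$ with $B,W>0$ is
\emph{feasible} if some tree has $\err(D)\le\eps$, $\cost_E(D)\le B$ and $\cost_W(D)\le W$.

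With noisy tests a good tree may have exponentially many nodes. A \emph{polynomial-time strategy}
describes a tree by computing, from the outcomes seen so far, the next test or the answer. In the
running time of our algorithms we count arithmetic operations, square roots, logarithms and
exponentials as single steps.

\medskip\noindent
{\bf Our Results.} Fix $\delta>0$. Given a feasible triple $(\eps,B,W)$, our main algorithm
(Theorem~\ref{thm:main}) is a deterministic polynomial-time strategy with
\[
\err\le(1+\delta)\eps,\qquad
\cost_E=O\Big(\log n+\log\log\frac4\eps\Big)B,\qquad
\cost_W=O\Big(\log\frac n\eps\Big)W .
\]
The hidden constants depend only on $\delta$, and polynomially on $1/\delta$. Thus the expected cost
is approximated within $O(\log n)$ whenever $\eps\ge 2^{-\mathrm{poly}(n)}$, and the worst cost
whenever $\eps\ge1/\mathrm{poly}(n)$. The value of $B$ need not be known in advance
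(Corollary~\ref{cor:free}).

The multiplicative form of the error bound matters. Persistent noise cannot be averaged away, and
$\eps$ may be barely above the error that remains after all tests have been performed. There is
therefore no general way to repair a larger error by spending more.

For deterministic tests we obtain the ratio $O(\log n)$ for both costs, for every prior and every
$\eps\ge0$ (Theorem~\ref{thm:det}). This extends the guarantee of \cite{CLS} from exact fitting to
every level of fit, as asked there, at the price of a factor $1+\delta$ in the error. For example, if a
tree of depth $d$ makes $M$ mistakes on a sample of size $n$, we find a tree of depth $O(d\log n)$ with
at most $(1+\delta)M$ mistakes.

In Section~\ref{sec:hard} we show that for noisy tests the choice $\delta=0$ rules out every polynomial
approximation ratio, unless $P=NP$. The factor $\log n$ is necessary by the reduction of \cite{CLS}.

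Our algorithms are greedy with respect to concave impurity functions of the posterior. The impurities
are chosen so that, when no single test decreases them enough, their first-order optimality conditions
exhibit a part of the posterior on which \emph{every} cheap adaptive strategy errs. For the worst cost
we deform the impurity gradually, starting from one that is negligible and ending with one that controls
the error. For the expected cost we \emph{write off} each exhibited part, so that no mistake of the
optimal tree is charged twice.

Several ingredients have antecedents. Theorem~\ref{thm:lb} is a variant of the subadditivity of the
Hellinger distance along adaptive protocols \cite{Jayram,Foster}. Square-root impurities were analyzed
by Kearns and Mansour \cite{KM}, and capped weights are familiar from boosting \cite{DW}. Geometrically
growing budgets are standard for latency problems \cite{Blum}, and the write-offs follow the
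prize-collecting duals of Goemans and Williamson \cite{GW}.

\medskip\noindent
{\bf State of the art.} For deterministic tests and no errors, $O(\log n)$ approximations are given in
\cite{GNR,CLS}, and simpler algorithms in \cite{ZN,Szy}. Nan, Wang and Saligrama \cite{NWS} approximate
the worst cost among trees in which the impurity of \emph{each leaf} is below a threshold. Under such a
constraint the errors accumulate over the leaves.

The study of noisy tests goes back to Chernoff \cite{Chernoff}. This line of work (see \cite{NJ})
concerns repeatable experiments and mainly asymptotic optimality. Golovin, Krause and Ray \cite{GKR}
reduce persistent noise to the DFEP by creating an object for each outcome vector, which in general
gives an instance of exponential size. Chen, Hassani, Karbasi and Krause \cite{CHKK} bound the
information gathered by the greedy rule in terms of a separability parameter of the noise.

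The closest work is that of Chen, Hassani and Krause \cite{CHK}, who consider our model with unit
costs. Their guarantee is for binary tests whose outcome is flipped with a probability $f_t$ that does
not depend on the object. To reach error $\eps$ they use
\[
O\left(\frac{k}{\min_t(1-2f_t)^2}\,\log^2\frac{kn}{\eps}\,\log^2\frac n\eps\right)
\]
tests, where $k$ is the optimal worst cost for the smaller error $O(\eps/(\log n\log(1/\eps))^2)$.
Theorem~\ref{thm:anneal} below uses $O(k\log(n/\eps))$ tests for arbitrary noise, where $k$ is the
optimum for error $\eps/(1+\delta)$.

For the expected cost, Gan, Jia and Li \cite{GJL} obtain the ratio
$O(\sigma^{-1}\log(n/\eps)\log n)$ for identification with repeatable tests and an error bound for each
object. Here $\sigma$ is the least nonzero divergence between two outcome distributions of a test.
Chawla et al.\ \cite{CGMT} also need a separation condition. Jia, Navidi, Nagarajan and Ravi
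\cite{JNNR} study error-free identification when each outcome is either deterministic or a fair coin.
Their general ratio grows linearly with the number of coins per object or per test.
Corollary~\ref{cor:free} gives the ratio $O(\log|I|)$ for error-free evaluation under any noise.

\section{Preliminaries}

For a vector $v\ge0$ indexed by objects, let $v(C_k)=\sum_{s\in C_k}v_s$, $|v|=\sum_s v_s$, and
\[
g(v)=|v|-\max_k v(C_k).
\]
The function $g$ is concave. For a distribution $v$ it is the error of guessing the most likely class.

A \emph{history} $\omega$ is a set of tests together with their outcomes. We consider only histories of
positive probability and write $w$ for the posterior of $s^*$ given $\omega$. Sums over objects range
over the support of $w$. Given $\omega$, the \emph{remaining} tests form an instance with prior $w$.
For a remaining test $t$ define
\[
Q_t=\sum_s w_sP_{t,s},\qquad R_{t,s}=\frac{P_{t,s}(X_t)}{Q_t(X_t)},\qquad
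d_\alpha(t,s)=1-\E_{X_t\sim Q_t}\big[R_{t,s}^{\alpha}\big]\quad(0<\alpha\le\tfrac12).
\]
If $t$ is performed next, its outcome has law $Q_t$ and $w_s$ becomes $w_sR_{t,s}$. Since
$\E R_{t,s}=1$, the posterior is a martingale and $d_\alpha(t,s)\ge0$. The number $d_{1/2}(t,s)$ is the
squared Hellinger distance between $P_{t,s}$ and $Q_t$.

Let $H$ denote entropy in nats, and let $w'$ be the posterior after $t$. Jensen's inequality gives
$\mathrm{KL}(P_{t,s}\|Q_t)\ge-2\ln(1-d_{1/2}(t,s))$, and so
\begin{equation}\label{eq:entropy}
H(w)-\E H(w')=\sum_s w_s\,\mathrm{KL}(P_{t,s}\|Q_t)\ \ge\ \sum_s w_s\,d_{1/2}(t,s).
\end{equation}

For a tree $D$, let $D_\omega$ be the tree on the remaining tests obtained by substituting the outcomes
in $\omega$. The \emph{truncation} of $D$ at $b$ stops, in an \emph{unfinished} leaf, just before the
first test that would bring the cost above $b$. Let $\OPT_b(\omega)$ be the least error, conditioned on
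$\omega$, of a tree on the remaining tests with worst cost at most $b$. We write $\OPT_b$ when $\omega$
is empty.

\begin{proposition}\label{prop:sub}
If $\Omega$ is a set of mutually exclusive histories, then
$\sum_{\omega\in\Omega}\Pr[\omega]\,\OPT_b(\omega)\le\OPT_b$.
\end{proposition}
\begin{proof}
If $D$ attains $\OPT_b$, then $D_\omega$ shows that $\OPT_b(\omega)\le\Pr[D\text{ errs}\mid\omega]$.
\end{proof}

\section{Logarithmic approximation of both testing costs at nearly optimal error}

Throughout this section $0<\eta\le1/200$.

\medskip\noindent
{\bf Lower bounds on the error of a cheap decision tree.} Fix a history and a tree on the remaining
tests. For a set $F$ of leaves, let $P_s(F)$ be the probability of reaching $F$ when $s^*=s$. Let $Q(F)$
be the probability of reaching $F$ when the outcomes are drawn \emph{independently} from the
distributions $Q_t$ of the fixed history. The next theorem passes from single tests to adaptive trees:
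if no test distinguishes the weighted objects from $Q$ at a good rate, then no cheap tree does.

\begin{theorem}\label{thm:lb}
Let $\mu_s\ge0$ be weights and $\alpha_s\in(0,\frac12]$ exponents on the support of $w$. Suppose that
every remaining test with $c(t)\le b$ satisfies
\[
\sum_s\mu_s\,d_{\alpha_s}(t,s)\le\eta^2|\mu|\,c(t)/b .
\]
Then for every tree on the remaining tests with worst cost at most $b$ there are numbers $\Delta_s\ge0$
with $\sum_s\mu_s\Delta_s\le4\eta|\mu|$ such that, for every $s$ and every set $F$ of leaves,
\begin{itemize}
\item[(a)] $P_s(F)\ge Q(F)-\Delta_s$ if $\alpha_s=\frac12$;
\item[(b)] $P_s(F)\ge e^{-1/\alpha_s}\,(Q(F)-\Delta_s)$.
\end{itemize}
\end{theorem}

\begin{proof}
All expectations are under $Q$. Fix $s$ and let $\alpha=\alpha_s$. Let $\rho$ be the product of the
ratios $R_{t,s}$ along the path followed, so that $P_s(F)=\E[\rho\one_F]$. Put
$\Delta_s=2\,\E(1-\rho^\alpha)_+$. Part (a) follows from $1-\rho\le2(1-\sqrt\rho)_+$. Part (b) follows
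because $Q(\rho^\alpha<\frac12)\le\Delta_s$, while $\rho^\alpha\ge\frac12$ implies
$\rho\ge e^{-1/\alpha}$.

To bound $\Delta_s$, start with $M=1$ and multiply $M$ by $Z=R_{t,s}^\alpha$ at each test $t$, but
freeze $M$ as soon as it exceeds $2$. Whether or not it is frozen, its final value satisfies
$(1-\rho^\alpha)_+\le|M-1|$. We have $\E Z=1-d_\alpha(t,s)$, and $\E Z^2\le1$ because $2\alpha\le1$.
Hence a step from a value $M\le2$ gives
\[
\E(MZ-1)^2-(M-1)^2\le2M\,d_\alpha(t,s)\le4\,d_\alpha(t,s).
\]
Summing along the path, we get
$\Delta_s^2\le4\,\E(M-1)^2\le16\,\E\sum_{t\in\mathrm{path}}d_{\alpha_s}(t,s)$. Every path costs at most
$b$, so $\sum_s\mu_s\Delta_s^2\le16\eta^2|\mu|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\noindent
{\bf A family of impurity functions.} For real $z$ and $u\ge0$ define
\[
m_z(u)=\min\{u,\sqrt{e^zu}\},\qquad
\varphi_z(u)=\int_{-\infty}^z m_x(u)\,dx=
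\begin{cases}u\,(2+z-\ln u)&\text{if }u\le e^z,\\ 2\sqrt{e^zu}&\text{if }u\ge e^z,\end{cases}
\]
with $\varphi_z(0)=0$. The quantity $m_z(u)$ plays three roles. It is at most $u$, so it can be regarded
as a part of the mass $u$. It is the rate at which $\varphi_z(u)$ grows with $z$. It also bounds from
below the rate at which a test makes $\varphi_z(u)$ fall. The two lemmas below are proved in the
appendix.

\begin{lemma}\label{lem:phi}
Let $R\ge0$ be a random variable with $\E R=1$, and let $0\le\sigma\le1$. Then
\begin{itemize}
\item[(i)] $\E\varphi_z(uR)\le\varphi_z(u)-m_z(u)\,(1-\E\sqrt R)$;
\item[(ii)] $0\le\varphi_z(u)\le2\sqrt{e^zu}$ and $\varphi_{z+\sigma}(u)\le\varphi_z(u)+2\sigma m_z(u)$.
\end{itemize}
\end{lemma}

For the expected cost we need a version that grows only logarithmically in $u$. This is what turns
$\log(1/\eps)$ into $\log\log(1/\eps)$. Given a parameter $V\ge1$, call $u$ \emph{large} if $u>e^2V$.
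For $z\le0$ let
\[
\big(\psi_z(u),\ \alpha(u)\big)=
\begin{cases}
\big(\varphi_z(u),\ \ 1/2\big)&\text{if $u$ is not large},\\[2pt]
\big(e^{1+z/2}\sqrt V\ln(u/V),\ \ 1/\ln(u/V)\big)&\text{if $u$ is large},
\end{cases}
\]
and let $\tilde m_z(u)=\partial\psi_z(u)/\partial z$.

\begin{lemma}\label{lem:psi}
Let $R\ge0$ be a random variable with $\E R=1$, and let $z\le0$. Then
\begin{itemize}
\item[(i)] $\E\psi_z(uR)\le\psi_z(u)-\tilde m_z(u)\,(1-\E R^{\alpha(u)})$;
\item[(ii)] $0\le\psi_z(u)\le3e^{z/2}\sqrt V\ln U$ whenever $U\ge\max\{u,e^2\}$;
\item[(iii)] if $\sum_su_s>1$ and $z$ minimizes $-z+\sum_s\psi_z(u_s)$ over $z\le0$, then
$\sum_s\tilde m_z(u_s)=1$ and $\tilde m_z(u_s)\le u_s$ for all $s$.
\end{itemize}
\end{lemma}

\subsection{Approximating the worst testing cost}

For a posterior $w$ and a level $z\le0$ define
\[
\Gamma_z(w)=\min_{k,\ r\ge0}\ \Big\{\sum_{s\in C_k}\varphi_{z-r}(w_s)+\sum_{s\notin C_k}\varphi_{z+r}(w_s)\Big\}.
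\]
If $w$ is supported on one class we set $\Gamma_z(w)=0$. Otherwise the expression tends to infinity with
$r$, and the minimum is attained. Given a minimizer $(k,r)$, let $z_s=z-r$ for $s\in C_k$, let $z_s=z+r$
for $s\notin C_k$, and let $\mu_s=m_{z_s}(w_s)\le w_s$. For a budget $b$, call a remaining test
\emph{useful} if $c(t)\le b$ and
\[
\sum_s\mu_s\,d_{1/2}(t,s)>\eta^2|\mu|\,c(t)/b .
\]

The expression in braces is convex in $r$. Between two of its at most $n$ breakpoints, the equation for
a stationary point is quadratic in $e^{r/2}$. So $\mu$ and the useful tests can be computed in
polynomial time.

\begin{lemma}\label{lem:balanced}
We have $g(\mu)\ge|\mu|/2$, and if $z=0$ then $g(\mu)\ge g(w)$. If no test is useful at the history
$\omega$, then $\OPT_b(\omega)\ge(1-8\eta)\,g(\mu)\ge|\mu|/4$.
\end{lemma}

\begin{proof}
The derivative in $r$ of the expression in braces is $\mu(S\setminus C_k)-\mu(C_k)$. If $r>0$ it
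vanishes, and $g(\mu)=\mu(S\setminus C_k)=|\mu|/2$. If $r=0$, then $(k',0)$ is a minimizer for every
$k'$, with the same $\mu$. The derivative is then nonnegative for every $k'$, so no class has more than
half of $\mu$.

Let $z=0$, and note that $\mu_s=w_s$ whenever $z_s\ge0$. If $r=0$ then $\mu=w$. If $r>0$ then
$g(\mu)=w(S\setminus C_k)\ge g(w)$.

Finally, suppose that no test is useful. Take a tree of worst cost at most $b$, and let $F_s$ be the set
of its leaves that are wrong for $s$. Each leaf is wrong for objects of total $\mu$-weight at least
$g(\mu)$. By Theorem~\ref{thm:lb}(a), the error of the tree is
\[
\sum_sw_sP_s(F_s)\ge\sum_s\mu_sQ(F_s)-4\eta|\mu|\ge g(\mu)-4\eta|\mu|\ge(1-8\eta)\,g(\mu).\qedhere
\]
\end{proof}

Algorithm~\ref{alg:anneal} raises $z$ slowly enough for the useful tests to pay for the resulting growth
of $\Gamma_z$. It stops at once if the posterior becomes supported on one class. It will later be run
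with a modified prior; if it sees an outcome that is impossible under that prior, it stops with an
arbitrary answer.

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt Anneal}$(q,b,\xi)$ \hfill(prior $q$, budget $b$, additive error $0<\xi<1$)
\begin{algorithmic}[1]
\STATE $\Lambda\leftarrow\lceil\ln(4n/\xi^2)\rceil$, \ $z\leftarrow-\Lambda$, \ $w\leftarrow q$
\WHILE{$z<0$}
  \IF{some test $t$ is useful}
    \STATE perform $t$, update $w$, and set $z\leftarrow\min\{0,\ z+\eta^2c(t)/(2b)\}$
  \ELSE
    \STATE $z\leftarrow\min\{0,z+1\}$ \hfill(\emph{idle step})
  \ENDIF
\ENDWHILE
\WHILE{some test $t$ is useful and this second loop has spent less than $\Lambda b/\eta^3$}
  \STATE perform $t$ and update $w$
\ENDWHILE
\STATE {\bf return} a class of largest posterior probability
\end{algorithmic}
\caption{}\label{alg:anneal}
\end{algorithm}

\begin{theorem}\label{thm:anneal}
On an instance with prior $q$, the strategy {\tt Anneal}$(q,b,\xi)$ has worst cost at most
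$2\eta^{-3}\lceil\ln(4n/\xi^2)\rceil\,b$ and error at most $(1+24\eta)\OPT_b+\xi$.
\end{theorem}

\begin{proof}
The two loops spend at most $2\Lambda b/\eta^2+b$ and $\Lambda b/\eta^3+b$, which gives the cost bound.

\emph{The first loop.} Initially $\Gamma_{-\Lambda}(q)\le2\sqrt{ne^{-\Lambda}}\le\xi$. Suppose that a
useful test $t$ changes $w$ to $w'$, and that $z$ rises by $\sigma\le\eta^2c(t)/(2b)$. Keep the old pair
$(k,r)$. Lemma~\ref{lem:phi} and the concavity of $m_z(\cdot)$ give
\begin{equation}\label{eq:drift}
\E\,\Gamma_{z+\sigma}(w')\le\Gamma_z(w)-\sum_s\mu_s\,d_{1/2}(t,s)+2\sigma|\mu| ,
\end{equation}
which is at most $\Gamma_z(w)$. An idle step at a history $\omega$ increases $\Gamma$ by at most
$2|\mu|\le8\,\OPT_b(\omega)$, by Lemma~\ref{lem:balanced}. There are at most $\Lambda$ idle steps, and
for each $i$ the histories at which the $i$-th one occurs are mutually exclusive. By
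Proposition~\ref{prop:sub}, the value $\Gamma^*$ of the impurity when the first loop ends satisfies
\[
\E\,\Gamma^*\le\xi+8\Lambda\,\OPT_b .
\]

\emph{The second loop.} Let $G$ be the final value of $g(w)$, so that the error is $\E G$. If the loop
ends at $\omega$ because no test is useful, then $G\le\OPT_b(\omega)/(1-8\eta)$ by
Lemma~\ref{lem:balanced}. By Proposition~\ref{prop:sub}, these histories contribute at most
$(1+16\eta)\OPT_b$ to $\E G$.

It remains to consider the histories at which the amount $Z$ spent in the second loop reaches
$\Lambda b/\eta^3$. Whenever this loop chooses a test $t$, the conditional expectation of $G$ is at most
$g(w)$ by concavity, and $g(w)\le|\mu|$ by Lemma~\ref{lem:balanced}. By \eqref{eq:drift} with
$\sigma=0$, the test decreases $\Gamma_0$ by at least $\eta^2|\mu|c(t)/b$ in expectation. Summing over
the tests, we obtain $\E[GZ]\le(b/\eta^2)\,\E\,\Gamma^*$. Hence these histories contribute at most
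$(\eta/\Lambda)\,\E\,\Gamma^*\le\xi+8\eta\,\OPT_b$.
\end{proof}

\subsection{Approximating both testing costs}

A tree of small expected cost may spend a great deal on rare histories. To compete with it, we work in
rounds with growing budgets. In round $j$ we try to bring the error below a threshold $\theta_j$. If we
get stuck, we find posterior mass $\theta_j$ on which every tree either errs or exceeds the budget
$b_j$. The same mass could block us in many rounds, and charging it each time would lose a factor
$\log(1/\eps)$. We therefore write it off: we count it as misclassified and stop trying to classify it.
A number $y_s\in[0,1]$ records the fraction of object $s$ that has not been written off.

Let $0<\eps<1$ and $0<\delta\le1$. The parameters are
\[
\eta=\frac\delta{200},\qquad J=\Big\lceil\log_{1+\eta}\frac1\eps\Big\rceil,\qquad
\theta_j=\eta^2\eps(1+\eta)^j,\qquad b_j=B(1+\eta)^j,\qquad V=\frac J\eta,
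\]
\[
L=1+2\ln\Big(3n\sqrt V\ln\frac1{\theta_0}\Big),\qquad
K=2\eta^{-3}\Big\lceil\ln\frac{4n}{(\eta\eps)^2}\Big\rceil W .
\]
Note that $\eta^2\le\theta_J\le2\eta^2$ and $L=O(\log(n/\delta)+\log\log(4/\eps))$.

In round $j$ we put $u_s=y_sw_s/\theta_j$ and use the impurity
\[
\Phi(w)=H(w)+\min_k\big\{2L\,(1-w(C_k))+\Psi_k(w)\big\},\qquad
\Psi_k(w)=\min_{z\le0}\Big\{-z+\sum_{s\notin C_k}\psi_z(u_s)\Big\}.
\]
Taking $z=1-L$ and $U=1/\theta_0$ in Lemma~\ref{lem:psi}(ii) shows that
\begin{equation}\label{eq:range}
0\le\Psi_k\le L,\qquad 0\le\Phi\le\ln n+3L .
\end{equation}

Let $(k,z)$ attain the two minima. It can be computed in polynomial time, because the equation for a
stationary $z$ is piecewise linear in $e^{z/2}$. If $\sum_{s\notin C_k}u_s>1$, set
$\mu_s=\tilde m_z(u_s)$ for $s\notin C_k$ and $\mu_s=0$ for $s\in C_k$, and let $\alpha_s=\alpha(u_s)$.
By Lemma~\ref{lem:psi}(iii), $|\mu|=1$ and $\mu_s\le u_s$. Call a remaining test \emph{$j$-useful} if
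$c(t)\le b_j$ and
\begin{equation}\label{eq:useful}
\sum_sw_s\,d_{1/2}(t,s)+\sum_s\mu_s\,d_{\alpha_s}(t,s)>\eta^2c(t)/b_j .
\end{equation}

Algorithm~\ref{alg:main} is the resulting strategy. Its calls to {\tt Anneal} use the remaining tests and
the prior proportional to the vector $yw=(y_sw_s)_s$. If this vector is zero, any answer is returned.
The inequality $\mu_s\le u_s$ keeps $y$ nonnegative.

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt NoisyTree}$(\eps,B,W,\delta)$
\begin{algorithmic}[1]
\STATE $w\leftarrow p$, and $y_s\leftarrow1$ for all $s$
\FOR{$j=0,\dots,J-1$}
  \LOOP
    \STATE compute $u$ and the minimizer $(k,z)$
    \STATE {\bf if} $\sum_{s\notin C_k}u_s\le1$ {\bf then return} $C_k$ \hfill(\emph{exit 1})
    \STATE compute $\mu$; {\bf if} no test is $j$-useful {\bf then} leave the inner loop
    \STATE select a $j$-useful test $t$
    \STATE {\bf if} $t$ would bring the total cost above $K$ {\bf then return}
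           {\tt Anneal}$(yw,W,\eta\eps)$ \hfill(\emph{exit 2})
    \STATE perform $t$ and update $w$
  \ENDLOOP
  \STATE $y_s\leftarrow y_s-\theta_j\mu_s/w_s$ for all $s$ with $w_s>0$ \hfill(\emph{write-off})
\ENDFOR
\STATE {\bf return} {\tt Anneal}$(yw,\ \min\{W,B/(\eta\eps)\},\ \eta^2)$ \hfill(\emph{exit 3})
\end{algorithmic}
\caption{}\label{alg:main}
\end{algorithm}

Let $\tau$ be the number of write-offs in a run, let $\Theta=\sum_{j<\tau}\theta_j$, and let $y^*$ be
the final value of $y_{s^*}$. Summing the geometric series gives
\begin{equation}\label{eq:geom}
\theta_\tau=\theta_0+\eta\Theta .
\end{equation}
The analysis rests on the following theorem, whose proof is given in Section~\ref{sec:key}. It says that
a cheap and accurate tree errs on the written-off mass, up to small terms.

\begin{theorem}\label{thm:key}
We have $\E\Theta=\E[1-y^*]$. Moreover, if $D$ is any decision tree, run on the same object and
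outcomes, and $A$ is the event that $D$ errs, then
\[
(1-24\eta)\,\E\Theta\ \le\ \E[(1-y^*)\one_A]+9\eta\,\err(D)+2\eta\eps\,\frac{\cost_E(D)}B .
\]
\end{theorem}

We can now prove the main result. For a feasible triple one may take $\kappa=1$ in its statement.

\begin{theorem}\label{thm:main}
Suppose that a tree $D$ has $\err(D)\le\eps$, $\cost_W(D)\le W$ and $\cost_E(D)\le\kappa B$, where
$\kappa\ge1$. Then {\tt NoisyTree}$(\eps,B,W,\delta)$ runs in time polynomial in $|I|$, $\log(1/\eps)$
and $1/\delta$, and has
\begin{align*}
\err&\le(1+48\eta\kappa)\,\eps\le(1+\kappa\delta)\,\eps,\\
\cost_E&=O\big(\delta^{-5}\,(\log(n/\delta)+\log\log(4/\eps))\big)\,\kappa B,\\
\cost_W&=O\big(\delta^{-3}\log(n/(\delta\eps))\big)\,W .
\end{align*}
\end{theorem}

\begin{proof}
A run has at most $|T|$ tests, $J$ write-offs and one call to {\tt Anneal}, which gives the running time.
The rounds spend at most $K$, so the worst cost follows from Theorem~\ref{thm:anneal}.

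Let $A$ be the event that $D$ errs, and let $Y$ be the cost that $D$ pays. By Theorem~\ref{thm:key},
\begin{equation}\label{eq:Theta}
(1-24\eta)\,\E\Theta\le\E[(1-y^*)\one_A]+11\eta\kappa\eps,
\qquad\text{and in particular}\qquad \E\Theta\le\tfrac32\kappa\eps .
\end{equation}

\emph{The error.} Let $A'$ be the event that our strategy errs. We claim that at every history $\omega$
at which an exit is taken,
\begin{equation}\label{eq:exit}
\E[y^*\one_{A'}\mid\omega]\le\theta_\tau+\eta\eps+(1+24\eta)
\Big(\E[y^*\one_A\mid\omega]+\Pr\big[Y>B/(\eta\eps)\mid\omega\big]\Big).
\end{equation}
At exit 1 the left side is $\sum_{s\notin C_k}y_sw_s\le\theta_\tau$. At the other exits it is $|yw|\le1$
times the error of {\tt Anneal} under the prior $yw/|yw|$, and we apply Theorem~\ref{thm:anneal}. At
exit 2 we compare with $D_\omega$, and the additive term is $\eta\eps$. At exit 3 we first truncate $D$
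at $\min\{W,B/(\eta\eps)\}$ and label the unfinished leaves arbitrarily. These leaves are reached only if
$Y>B/(\eta\eps)$, and the additive term is $\eta^2\le\theta_J=\theta_\tau$. This proves the claim.

Now $\Pr[A']\le\E[1-y^*]+\E[y^*\one_{A'}]=\E\Theta+\E[y^*\one_{A'}]$. We average \eqref{eq:exit}, use
\eqref{eq:geom} and Markov's inequality, and then use \eqref{eq:Theta} with
$(1+\eta)/(1-24\eta)\le1+32\eta$:
\begin{align}
\E\Theta+\E[y^*\one_{A'}]
&\le(1+\eta)\,\E\Theta+2\eta\eps+(1+24\eta)\big(\E[y^*\one_A]+\eta\kappa\eps\big)\notag\\
&\le(1+32\eta)\big(\E[(1-y^*)\one_A]+\E[y^*\one_A]+12\eta\kappa\eps\big)+2\eta\eps\notag\\
&\le(1+48\eta\kappa)\,\eps .\label{eq:total}
\end{align}

\emph{The expected cost.} Within a round, $y$ and $\theta_j$ are fixed. Keeping the old pair $(k,z)$, we
see from \eqref{eq:entropy} and Lemma~\ref{lem:psi}(i) that a test decreases $\Phi$ in expectation by at
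least the left side of \eqref{eq:useful}. By \eqref{eq:range}, once round $j$ has started, the tests
selected in it have expected total cost at most $b_j(\ln n+3L)/\eta^2$. Here we count a test selected at
exit 2 as if it were performed. By \eqref{eq:geom} and \eqref{eq:Theta},
\[
\E\sum_{j\le\tau}b_j=\frac B{\eta^2\eps}\,\E[\Theta+\theta_\tau]\le\frac{2\kappa B}{\eta^2}.
\]
So the selected tests cost at most $2\kappa B(\ln n+3L)/\eta^4$ in expectation.

The call at exit 2 costs at most $K$, and it is made only when the selected tests cost more than $K$.
It therefore at most doubles this bound. Exit 3 is taken with probability at most
$\E\theta_\tau/\theta_J\le2\kappa\eps/\eta$, and its call costs $O(\eta^{-4}\log(n/\eta))\,B/\eps$.
Adding the three contributions gives the stated bound.
\end{proof}

The parameter $\kappa$ lets us dispense with knowing the optimum. Let $B^*(\eps)$ be the least expected
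cost of a tree with error at most $\eps$, assuming that there is such a tree.

\begin{corollary}\label{cor:free}
\begin{itemize}
\item[(i)] Fix $\delta\in(0,1]$. Given only $I$ and $\eps\in(0,1)$, a randomized computation of length
polynomial in $|I|$ and $1/\eps$ finds, with probability at least $1-2^{-|I|}$, a polynomial-time
strategy with error at most $(1+3\delta)\eps$ and expected cost
$O(\log n+\log\log(4/\eps))\,B^*(\eps)$.
\item[(ii)] Given only $I$, there is a deterministic polynomial-time strategy with error $0$ and
expected cost $O(\log|I|)\,B^*(0)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $W=\sum_tc(t)$. If a single leaf meets the error bound, return it. Otherwise $1\le B^*\le W$.

For (i), try $B=1,2,4,\dots$ up to $2W$. Estimate the error of {\tt NoisyTree} within $\delta\eps/2$ by
simulation, and accept the first $B$ whose estimate is at most $(1+2\delta)\eps$. If all estimates are
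accurate, then by Theorem~\ref{thm:main} some $B\le2B^*$ is accepted. The same theorem with
$\kappa=\max\{1,B^*/B\}$ bounds the cost.

For (ii), let $\nu\ge2^{-\mathrm{poly}(|I|)}$ be the least positive probability of an object together
with a full outcome vector. Use $B=\delta=1$, $\eps=\nu/(4W)$ and $\kappa=B^*$. The error is below
$\nu$, hence zero.
\end{proof}

\subsection{The proof of Theorem \ref{thm:key}}\label{sec:key}

Fix $D$, let $A$ be the event that it errs, and let $Y$ be the cost it pays. We first examine a single
write-off.

\begin{lemma}\label{lem:round}
If round $j$ ends with a write-off at the history $\omega$, with weights $\mu$, then
\[
1-24\eta\ \le\ \Pr[Y>b_j\mid\omega]+\sum_s\mu_s\Pr[A\mid\omega,\,s^*=s]
+\Big(4+\frac1{V\theta_j}\Big)\Pr[A\mid\omega].
\]
\end{lemma}

\begin{proof}
Let $(k,z)$ be the minimizer at $\omega$, and let $a_s=\Pr[A\mid\omega,s^*=s]$. Truncate $D$ at $b_j$ and
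substitute the outcomes in $\omega$. Split the leaves of the resulting tree into the set $F_0$ of
unfinished leaves, the set $F_1$ of leaves labeled $C_k$, and the set $F_2$ of all others. No test is
$j$-useful and $|w|=|\mu|=1$. So Theorem~\ref{thm:lb} applies both to the weights $w$ with exponents
$\frac12$ and to the weights $\mu$ with exponents $\alpha_s$.

\emph{Unfinished leaves.} Using the weights $w$,
\begin{equation}\label{eq:F0}
Q(F_0)\le\sum_sw_sP_s(F_0)+4\eta=\Pr[Y>b_j\mid\omega]+4\eta .
\end{equation}

\emph{Leaves with another label.} The choice of $k$ and \eqref{eq:range} give
$w(C_{k'})\le w(C_k)+\frac12$ for all $k'$. Hence $w(C_{k'})\le\frac34$ for $k'\ne k$, and each leaf in
$F_2$ is wrong for objects of total posterior probability at least $\frac14$. Apply
Theorem~\ref{thm:lb}(a), with the weights $w$, to the set of leaves in $F_2$ that are wrong for $s$.
Summing over $s$ gives $\Pr[A\mid\omega]\ge Q(F_2)/4-4\eta$, that is,
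\begin{equation}\label{eq:F2}
Q(F_2)\le4\Pr[A\mid\omega]+16\eta .
\end{equation}

\emph{Leaves labeled $C_k$.} Now use the weights $\mu$. They are supported outside $C_k$, where
$a_s\ge P_s(F_1)$. If $u_s$ is not large, part (a) gives $Q(F_1)-\Delta_s\le a_s$. If $u_s$ is large,
then $e^{1/\alpha_s}=u_s/V$. Part (b), together with $\mu_s\le1$ and $u_s\le w_s/\theta_j$, then gives
$\mu_s(Q(F_1)-\Delta_s)\le w_sa_s/(V\theta_j)$. Summing over $s$,
\begin{equation}\label{eq:F1}
Q(F_1)\le\sum_s\mu_sa_s+\frac{\Pr[A\mid\omega]}{V\theta_j}+4\eta .
\end{equation}
The left sides of \eqref{eq:F0}, \eqref{eq:F2} and \eqref{eq:F1} add up to $1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:key}.}
A write-off in round $j$ at $\omega$ decreases $y_s$ by $x_s=\theta_j\mu_s/w_s$. Therefore
\[
\E[x_{s^*}\mid\omega]=\theta_j,\qquad
\E[x_{s^*}\one_A\mid\omega]=\theta_j\sum_s\mu_s\Pr[A\mid\omega,\,s^*=s].
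\]
Along a run, the decreases of $y_{s^*}$ add up to $1-y^*$. So the first identity gives
$\E\Theta=\E[1-y^*]$.

Multiply the inequality of Lemma~\ref{lem:round} by $\theta_j\Pr[\omega]$ and sum over all write-offs
$(j,\omega)$. For each $j$ these histories are mutually exclusive. The left side becomes
$(1-24\eta)\,\E\Theta$. By the second identity, the middle term on the right becomes
$\E[(1-y^*)\one_A]$. The first term contributes at most
\[
\E\sum_{j:\,b_j<Y}\theta_j=\frac{\eta^2\eps}B\,\E\sum_{j:\,b_j<Y}b_j
\le\frac{\eta^2\eps}B\cdot\frac{1+\eta}\eta\,\E Y\le2\eta\eps\,\frac{\cost_E(D)}B .
\]
The last term contributes at most $\big(4\sum_{j<J}\theta_j+J/V\big)\Pr[A]\le9\eta\,\err(D)$, because
$\sum_{j<J}\theta_j\le\theta_J/\eta\le2\eta$. \qed

\subsection{Deterministic tests and approximate fitting}

Without noise the ratios do not depend on $\eps$ at all.

\begin{theorem}\label{thm:det}
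Suppose that all tests are deterministic and that $(\eps,B,W)$ is feasible, with $0\le\eps<1$. For
$0<\delta\le1$ one can construct, in time polynomial in the input length and $1/\delta$, an explicit
tree with error at most $(1+\delta)\eps$, expected cost $O(\delta^{-5}\log(n/\delta))\,B$ and worst cost
$O(\delta^{-3}\log(n/\delta))\,W$.
\end{theorem}

\begin{proof}
If $\eps=0$, replace it by $\min_sp(s)/3$; any error at most twice this value is zero. The explicit tree
is obtained by running the strategy on each of the $n$ objects. We make two changes to {\tt NoisyTree}.

First, we use $\tilde m_z(u)=\min\{u,e^z\}$, $\psi_z(u)=\int_{-\infty}^z\tilde m_x(u)\,dx$ and
$\alpha(u)=\frac12$, and no value counts as large. Explicitly, $\psi_z(u)=u(1+z-\ln u)$ for $u\le e^z$,
and $\psi_z(u)=e^z$ otherwise. This function is concave in $u$, vanishes at $0$, and satisfies
$\psi_z(u)-u\psi_z'(u)=\tilde m_z(u)$. For a deterministic test, $R=R_{t,s}$ equals $1/q$ with some
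probability $q$ and is $0$ otherwise. Thus $\E\sqrt R=\sqrt q\ge q$, and
\[
\E\psi_z(uR)=q\,\psi_z(u/q)\le q\,\psi_z(u)+(1-q)\,u\psi_z'(u)
\le\psi_z(u)-\tilde m_z(u)\,(1-\E\sqrt R).
\]
So Lemma~\ref{lem:psi}(i) holds for these ratios. Part (iii) holds too, because the derivative
$-1+\sum_s\tilde m_z(u_s)$ is nonnegative at $z=0$ and hence vanishes at a minimizer. Since
$\psi_z\le e^z$, the bounds \eqref{eq:range} now hold with $L=1+\ln n$, and we use this value of $L$.

Second, at exit 2 we call {\tt Anneal}$(\hat yw,W,\eta/(2n))$, where $\hat y_s=\min\{y_s,2\eps/p(s)\}$.
We let $K=O(\eta^{-3}\log(n/\eta))\,W$ be the cost bound of Theorem~\ref{thm:anneal} for this call. With
these values of $L$ and $K$, the proof of Theorem~\ref{thm:main} gives the two cost bounds.

It remains to check the error. Each object follows a single path. Let $\hat y^*=\hat y_{s^*}$ if exit 2
is taken, and $\hat y^*=y^*$ otherwise. The objects that take exit 2 have
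$\sum_sp(s)\hat y_s\le2\eps n$, so the additive terms of all calls at that exit total at most
$\eta\eps$, as before. Since $\hat y^*\le y^*$, the computation \eqref{eq:total} yields
\[
\E\Theta+\E[\hat y^*\one_{A'}]\le(1+48\eta)\eps<2\eps .
\]
A misclassified object with $\hat y_s<y_s$ would alone contribute $2\eps$ to the left side. So there is
no such object. Hence $\E[\hat y^*\one_{A'}]=\E[y^*\one_{A'}]$, and the error is at most
$(1+48\eta)\eps$.
\end{proof}

Our theorems compare with a single tree that meets all three bounds. Suppose instead that two trees of
error at most $\eps$ are given, one of expected cost $B$ and one of worst cost $W$. Following the first
until it would exceed $W$ and then switching to the second, as in \cite{SLC}, shows that $(2\eps,2B,2W)$
is feasible. In particular, for $\eps=0$ Theorem~\ref{thm:det} gives the simultaneous $O(\log n)$ bounds
of \cite{CLS}.

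\section{The factor $\log n$ and the slack $\delta$ are both necessary}\label{sec:hard}

For the factor $\log n$ we use the reduction of \cite{CLS}. Given a set cover instance on a universe
$U$, take the objects $U\cup\{o\}$ with the two classes $U$ and $\{o\}$. Each set gives a deterministic
membership test of unit cost. The object $o$ has probability $\frac12$, and each element has probability
$1/(2|U|)$. Let $\eps=1/(5|U|)$.

A cover of size $h$ makes $(\eps,h,h)$ feasible. Conversely, a tree $D$ with error at most $2\eps$ makes
no mistake, so the tests on the path of $o$ form a cover of size at most
$\min\{\cost_W(D),2\cost_E(D)\}$. By trying all $h$, a ratio $o(\log n)$ for either cost would give the
same ratio for set cover. This is impossible unless $P=NP$ \cite{RS}.

\medskip
We now show that the error bound cannot be met exactly. Take a 3-CNF formula with $N$ variables and
$n-1$ clauses, each on three distinct variables. For the $i$-th variable there is a binary test of cost
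$2^{i-1}$. The class $C_1$ has one object, for which all tests are fair coins. The class $C_2$ has one
object for each clause. For this object the three variables of the clause take the values that falsify
it, and all other tests are fair coins. The prior is uniform, and $\eps=(1-2^{-N})/n$.

Suppose that the formula is unsatisfiable. Then every outcome vector has joint probability $2^{-N}/n$
with $C_1$ and at least $8\cdot2^{-N}/n$ with $C_2$. So every tree has error at least $1/n>\eps$.

Suppose that an assignment $x$ satisfies the formula. Perform the tests in order, answer $C_2$ at the
first disagreement with $x$, and answer $C_1$ if there is none. This tree has error exactly $\eps$. It
performs the $i$-th test with probability at most $8\cdot2^{-(i-1)}$. So $(\eps,8N,2^N)$ is feasible.

In any tree $D$, a leaf of depth $d\ge1$ has probability at least $2^{-d}/n$, and its path costs at least
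$2^{d-1}$. Hence $D$ has at most $\max\{1,2n\cost_E(D)\}$ leaves. Now assume that a polynomial-time
strategy achieves error at most $\eps$ and expected cost at most $\gamma B$ on feasible triples, where
$\gamma$ is polynomial in $|I|$. Run it with $(\eps,8N,2^N)$ and expand its whole tree, giving up if it
exceeds its time bound or $16\gamma nN$ leaves. The formula is satisfiable if and only if the expansion
finishes with a tree of error at most $\eps$, and this can be checked in polynomial time.

We have proved the following.

\begin{theorem}\label{thm:hard}
Unless $P=NP$, no polynomial-time strategy achieves either of the following on all feasible triples
$(\eps,B,W)$, even with two classes, binary tests and $\eps=\Theta(1/n)$:
\begin{itemize}
\item[(i)] error at most $2\eps$, with expected cost $o(\log n)\,B$ or worst cost $o(\log n)\,W$;
\item[(ii)] error at most $\eps$, with expected cost $\mathrm{poly}(|I|)\,B$.
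\end{itemize}
\end{theorem}

\section{Concluding remarks and open directions}

When the tolerated error is at least inverse polynomial and may be exceeded by a factor $1+\delta$,
function evaluation with arbitrary persistent noise has approximation ratio $\Theta(\log n)$ for both
costs, just as it has without noise. For the expected cost this remains true down to exponentially small
errors.

We do not know whether the term $\log\log(1/\eps)$ for the expected cost and the term $\log(1/\eps)$ for
the worst cost are needed for noisy tests. The second question amounts to matching, within a constant
factor, an exponentially small error probability under a hard budget. We have not optimized the
dependence on $\delta$. Since Theorem~\ref{thm:hard}(ii) uses noise, it also leaves open whether
Theorem~\ref{thm:det} has an analogue with $\delta=0$ and polylogarithmic ratios.

\appendix

\section{The proof of Lemma \ref{lem:phi}}

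Part (ii) follows by integrating $0\le m_x(u)\le\sqrt{e^xu}$ over $x\le z$, and
$m_{z+x}(u)\le e^{x/2}m_z(u)\le2m_z(u)$ over $0\le x\le\sigma$.

For (i) we may assume $u>0$, and we drop the subscript $z$. The function $\varphi$ is continuously
differentiable on $(0,\infty)$. Moreover, $-\varphi''(v)$ equals $m(v)/v^2$ for $v<e^z$ and
$m(v)/(2v^2)$ for $v>e^z$. Since $m(ux)\ge m(u)\min\{x,\sqrt x\}$, Taylor's formula gives, for $R>0$,
\[
\varphi(u)+u\varphi'(u)(R-1)-\varphi(uR)\ \ge\
\frac{m(u)}2\int_1^R(R-x)\,\frac{\min\{x,\sqrt x\}}{x^2}\,dx .
\]
For $R\ge1$ the integral equals $2(\sqrt R-1)^2$. For $R\le1$ it equals $1-R+R\ln R$, which is at least
$(\sqrt R-1)^2$ because $\ln\sqrt R\ge1-1/\sqrt R$. So the left side is at least
$\frac12m(u)(\sqrt R-1)^2$, and by continuity this also holds for $R=0$. Now take expectations, using
$\E R=1$ and $\E(\sqrt R-1)^2=2(1-\E\sqrt R)$. \qed

\section{The proof of Lemma \ref{lem:psi}}

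We first show that for all $v\ge0$ and $0<\alpha\le\frac12$,
\begin{equation}\label{eq:major}
\psi_z(v)\le\varphi_z(v)\qquad\text{and}\qquad\psi_z(v)\le e^{z/2}\sqrt V\,\frac{(v/V)^\alpha}\alpha .
\end{equation}
Put $x=v/V$. If $v$ is large, the second inequality reads $e\ln x\le x^\alpha/\alpha$, which follows from
$e\ln a\le a$ with $a=x^\alpha$. The first is its case $\alpha=\frac12$, since $v\ge e^z$. If $v$ is not
large, the first inequality is an equality. The second then holds for $\alpha=\frac12$ by
Lemma~\ref{lem:phi}(ii). It holds for smaller $\alpha$ because $x^\alpha/\alpha$ is nonincreasing in
$\alpha\in(0,\frac12]$ when $x\le e^2$.

(i) If $u$ is not large, use the first inequality of \eqref{eq:major} and Lemma~\ref{lem:phi}(i). If $u$
is large, use the second with $\alpha=\alpha(u)$, for which it is an equality at $v=u$. It gives
$\E\psi_z(uR)\le\psi_z(u)\,\E R^\alpha$. This suffices, because $\tilde m_z(u)=\psi_z(u)/2$ and
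$\E R^\alpha\le1$.

(ii) If $u$ is not large, then $\psi_z(u)\le2e\cdot e^{z/2}\sqrt V$ and $2\le\ln U$. If $u$ is large,
then $\ln(u/V)\le\ln U$. In both cases the bound follows from $e<3$.

(iii) The function to be minimized tends to infinity as $z\to-\infty$, and its derivative
$-1+\sum_s\tilde m_z(u_s)$ is continuous. We have $\tilde m_0(u)=u$ for $u\le1$ and $\tilde m_0(u)>1$ for
$u>1$. So the derivative is positive at $z=0$, and it vanishes at the minimizer. Finally,
$\tilde m_z(u_s)=m_z(u_s)\le u_s$ if $u_s$ is not large, and $\tilde m_z(u_s)\le1<u_s$ if it is. \qed

\end{document}
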